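\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Uniqueness for unbounded operator-valued potentials]{Sharp Uniqueness Results for Schr\"odinger Operators with Unbounded Operator-Valued Potentials}
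\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-adjoint operators $-\frac{d^2}{dx^2}+Q(x)$ in $L^2(\bbR;\cH)$, where $\cH$ is a separable Hilbert space and $Q=A+V$. Here $V$ is a locally integrable function whose values are bounded operators, and the $A(x)$ are positive, possibly unbounded operators whose forms have a modulus of continuity $\omega(t)=O(t^{1/2})$. We prove that the diagonal Green's operator $g(z,x_0)$ and its derivative $g'(z,x_0)$ determine $Q$ in this class if and only if $\int_0^1dt/\omega(t)=\infty$. In that case two potentials agree on $[x_0-a,x_0+a]$ exactly when their data agree up to $O(e^{-2b\Im(z^{1/2})})$ for every $b<a$. It suffices to test this on a separated sequence $z_n$ in a nonreal sector with $\sum_n|z_n|^{-1/2}=\infty$, and this condition is sharp as well. The main tool is a unique continuation theorem, in optimal time, for wave equations with Osgood continuous coefficients.
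\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Uniqueness theorems of Borg--Marchenko type are available in great generality when the values of the potential are numbers or matrices. Far less is known when these values are unbounded operators, although a multi-dimensional Schr\"odinger operator takes this form as soon as one coordinate is singled out. The initial value problem for $-u''+Q(x)u=zu$ is then an ill-posed elliptic Cauchy problem. There is no fundamental system of solutions, and the usual transformation operators and Volterra equations are lost with it. We show that local uniqueness survives, and we find the exact modulus of continuity at which it breaks down.

We first recall earlier work. The local form of the Borg--Marchenko theorem on a half-line is due to Simon \cite{Si99}, with further proofs in \cite{Be01}, \cite{GS00}. Systems were treated by Rofe-Beketov \cite{Ro60}. Local results for matrix-valued potentials, Dirac systems, and distributional matrix-valued potentials can be found in \cite{GS00}, \cite{CG02}, and \cite{EGNT14}, respectively. Weyl--Titchmarsh theory for bounded operator-valued potentials is developed in \cite{GWZ13}, and Horv\'ath \cite{Ho05} studied scalar Weyl functions known on a sequence of points. On the whole line, Gesztesy, Kiselev, and Makarov \cite[Theorems~1.1 and 1.2]{GKM02} proved that a Hermitian $Q\in L^1_\loc(\bbR)^{m\times m}$ is determined by the diagonal Green's matrix $g(z,x_0)$ and its $x$-derivative $g'(z,x_0)$. They also proved that agreement of these data up to $O(e^{-2a\Im(z^{1/2})})$ along a nonreal ray forces two potentials to coincide on $[x_0-a,x_0+a]$. These are the theorems we extend.

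For partial differential operators, related problems are solved by Belishev's boundary control method \cite{Be87}, \cite{KKL01}, which rests on Tataru's unique continuation theorem \cite{Ta95}. The latter is known for time-independent Lipschitz metrics (see the appendix of \cite{HL26}) and for a jump across an interface \cite{Fi22}. For elliptic equations one can go below Lipschitz regularity \cite{Ta97}, but not to H\"older regularity \cite{Pl63}, \cite{Ma98}. For backward parabolic equations the dividing line is Osgood's condition \cite{DP05},
\begin{equation}\label{osg}
\int_0^1\frac{dt}{\omega(t)}=\infty.
\end{equation}

We now describe our results. By a \emph{modulus} we mean a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)=O(t^{1/2})$ as $t\downarrow0$. The last requirement serves only to make $g'$ a bounded operator. We consider potentials $Q=A+V$ in a separable Hilbert space $\cH$, where $\|V(\cdot)\|\in L^1_\loc(\bbR)$ and the forms of the operators $A(x)\ge I$ have modulus $\omega$ (see Hypothesis~\ref{h2.1}). Nothing is assumed at $\pm\infty$ beyond self-adjointness of $H=-\frac{d^2}{dx^2}+Q$. The global result reads as follows (cf.\ Corollary~\ref{c4.5} and Theorem~\ref{t5.1}).

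\begin{theorem}\label{t1.1}
Let $x_0\in\bbR$. If $\omega$ satisfies \eqref{osg}, then $g(z,x_0)$ and $g'(z,x_0)$, $z\in\bbC_+$, determine $Q$ almost everywhere. If $\omega$ violates \eqref{osg}, there are two different potentials of modulus $\omega$ in $\cH=\ell^2$ for which these data coincide.
\end{theorem}

Call a sequence $\{z_n\}$ \emph{separated} if, for some $\varepsilon,d>0$ and all $n$,
\[
\varepsilon\le\arg(z_n)\le\pi-\varepsilon,\qquad \Im(z_{n+1}^{1/2})-\Im(z_n^{1/2})\ge d.
\]
The local result is the following (cf.\ Theorems~\ref{t4.4} and \ref{t5.2}).

\begin{theorem}\label{t1.2}
Suppose $\omega$ satisfies \eqref{osg}, let $a>0$, and let $\{z_n\}$ be separated with
\begin{equation}\label{muntz}
\sum_n|z_n|^{-1/2}=\infty.
\end{equation}
Then $Q_1=Q_2$ a.e.\ on $[x_0-a,x_0+a]$ if and only if, for every $b<a$,
\begin{equation}\label{close}
\|g_1(z,x_0)-g_2(z,x_0)\|+\|g_1'(z,x_0)-g_2'(z,x_0)\|=O\big(e^{-2b\Im(z^{1/2})}\big)
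\end{equation}
along $z=z_n$. For every separated sequence violating \eqref{muntz} this is false, already for $\cH=\bbC$.
\end{theorem}

Taking $\cH=\bbC^m$ and $A=I$, one recovers the two theorems of \cite{GKM02}, with a sequence in place of a ray. In general neither the unbounded part of $Q$ nor its form domain is assumed known. We do not treat distributional potentials, nor the Dirac and Jacobi analogs in \cite{GKM02}.

The passage from $g,g'$ to half-line data by a Sylvester equation is the idea of \cite{GKM02}. It needs an additional argument here, since the spectrum of $g$ may accumulate at zero. The half-line problem is solved by an abstract form of the boundary control method. The principal new ingredient is Theorem~\ref{t3.3}, a Tataru-type theorem under condition \eqref{osg}.

Section~\ref{s2} constructs the Green's operators. Section~\ref{s3} is devoted to unique continuation, Section~\ref{s4} contains the uniqueness theorems, and Section~\ref{s5} shows that \eqref{osg} and \eqref{muntz} are necessary.

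\section{Operator-Valued Schr\"odinger Operators}\label{s2}

Scalar products and duality pairings are written $(\cdot,\cdot)$ and are linear in the second entry. The letters $C,N$ denote constants which may change from line to line. We take $x_0=0$ and write $z=-\kappa^2$ with $\Re\kappa>0$, so that $\Re\kappa=\Im(z^{1/2})$ for $z\in\bbC_+$.

\begin{hypothesis}\label{h2.1}
Let $\omega$ be a modulus and $Q(x)=A(x)+V(x)$, $x\in\bbR$, where:\\
$(i)$ $A(x)\ge I$ is self-adjoint in $\cH$, its form $\fa_x$ has a domain $\cV$ independent of $x$, and for each compact interval $J$,
\[
|\fa_x[h]-\fa_y[h]|\le C_J\,\omega(|x-y|)\,\fa_y[h],\qquad x,y\in J,\ h\in\cV.
\]
$(ii)$ $V(x)$ is bounded and self-adjoint, $V$ is weakly measurable, and $\|V(\cdot)\|\in L^1_\loc(\bbR)$.
\end{hypothesis}

We norm $\cV$ by $\fa_0$, so that $\cV\subset\cH\subset\cV^*$, and write $\fq_x$ for the form of $Q(x)$. For a bounded interval $J$ let $\cE(J)=H^1(J;\cH)\cap L^2(J;\cV)$, and let $\cE_0(J)$ consist of its elements vanishing at both endpoints. Put
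\[
\fh[v,u]=\int_J\big((v',u')+\fq_x[v,u]\big)dx,\qquad
\|u\|_\tau^2=\int_J\big(\|u'\|^2+\fa_x[u]+\tau^2\|u\|^2\big)dx,
\]
and $\|u\|_\cE=\|u\|_1$. For $\tau\ge1$ one has
\begin{equation}\label{sob}
\sup_{x\in J}\|u(x)\|^2\le C\tau^{-1}\|u\|_\tau^2,
\end{equation}
with $C=1$ if $u$ vanishes at an endpoint. Hence $\fh$ is closed and bounded below. We write $Lu=-u''+Qu$ for the functional $\fh[\cdot,u]$ on $\cE_0(J)$.

If $Lu=zu$ on $J=(x_1,x_2)$, then $u''\in L^1(J;\cV^*)$, so $u'$ is continuous on $\overline J$ with values in $\cV^*$. Moreover,
\begin{equation}\label{green}
\fh[v,u]-z(v,u)=-(v(x_1),u'(x_1))
\end{equation}
for $v\in\cE(J)$ with $v(x_1)\in\cV$ and $v(x_2)=0$. If $u'(x_1)\in\cH$, the condition $v(x_1)\in\cV$ can be dropped by density.

A \emph{Schr\"odinger operator with potential $Q$} is any self-adjoint operator $H$ in $L^2(\bbR;\cH)$ with $\dom(H)\subset\cE_\loc(\bbR)$ and $Hu=Lu$. By the closed graph theorem its resolvent is bounded from $L^2$ to each $\cE(J)$. For nonreal $z$ define the Green's operator $G(z,x,y)$ by
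\[
(f,G(z,\cdot,y)h)_{L^2}=\big(((H-\bar z)^{-1}f)(y),h\big),\qquad f\in L^2(\bbR;\cH),\ h\in\cH.
\]

Let $H_R$ be the operator of the form $\fh$ on $\cE_0((-R,R))$, and put $G_R(z,\cdot,y)h=(H_R-z)^{-1}\delta_yh$. Since $|\lambda+\kappa^2|\ge(\Re\kappa)^2$ for $\lambda\ge0$, there is a $\kappa_0\ge1$ such that
\begin{equation}\label{res}
\|(H_R+\kappa^2)^{-1}\|_{\cE_0^*\to\cE_0}\le C|\kappa|^2,\qquad\Re\kappa\ge\kappa_0.
\end{equation}
Let $u=G_R(z,\cdot,y)h$, and let $\chi\in C_0^\infty((-R,R))$ be real and equal to $1$ near $y$. Testing the equation $(L-\bar z)v=f$, $v=(H-\bar z)^{-1}f$, against $\chi u$ gives
\begin{equation}\label{param}
G(z,\cdot,y)h=\chi u+(H-z)^{-1}r,\qquad r=2\chi'u'+\chi''u.
\end{equation}
Thus $G(z,\cdot,y)h$ belongs to $\cE_\loc(\bbR)$, depends continuously on $y$ in this space, and solves $(L-z)G(z,\cdot,y)h=\delta_yh$. In particular, $G$ is the strongly continuous kernel of the resolvent, and $G(z,x,y)^*=G(\bar z,y,x)$. We set
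\[
g(z,x)=G(z,x,x),\qquad g(z)=g(z,0),\qquad p(z)h=-\partial_xG(z,x,0)h\big|_{x=0+},
\]
and use the subscript $R$ for the same objects built from $H_R$.

The first lemma is a Combes--Thomas estimate with the sharp rate.

\begin{lemma}\label{l2.2}
Let $0<\theta<1$ and $\alpha<\pi/2$. Let $\mathcal F$ be $\cE_0(J)$, or the subspace of $\cE(J)$ of functions vanishing at the right endpoint. Suppose $|\arg\kappa|\le\alpha$, $|\kappa|$ is large, and $\phi$ is real and Lipschitz with $|\phi'|\le\theta\Re\kappa$. If $u\in\mathcal F$ and $f=(\fh+\kappa^2)[\cdot,u]\in\mathcal F^*$, then $\|e^\phi u\|_\cE\le C\|e^\phi f\|_{\mathcal F^*}$.
\end{lemma}

\begin{proof}
Put $v=e^\phi u$ and $\vartheta=\arg\kappa$. The real part of $e^{-i\vartheta}(\fh+\kappa^2)[e^\phi v,e^{-\phi}v]$ is at least
\[
\cos\vartheta\int_J\Big(\|v'\|^2+\fq_x[v]+|\kappa|^2(1-\theta^2\cos^2\vartheta)\|v\|^2-2\theta|\kappa\sin\vartheta|\,\|v\|\|v'\|\Big)dx.
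\]
The integral is at least $(1-\theta)\|v\|_{|\kappa|}^2-\int_J\|V\|\|v\|^2dx$, and the last term is absorbed by \eqref{sob}.
\end{proof}

Next, let $\mu=A(0)^{1/2}$, regarded also as a map from $\cH$ to $\cV^*$.

\begin{lemma}\label{l2.3}
If $u\in\cE((0,d))$ solves $Lu=zu$, then $u'(0+)+\mu u(0)\in\cH$, with norm at most $C(1+|z|)\|u\|_\cE$. On $(-d,0)$ the same holds for $u'(0-)-\mu u(0)$.
\end{lemma}

\begin{proof}
Let $k\in\dom(A(0))$ and $v=\chi e^{-x\mu}k$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes near $d$. By \eqref{green} and an integration by parts,
\[
-(k,u'(0+)+\mu u(0))=\int_0^d\Big((\fa_x-\fa_0)[v,u]+(v,(V-z)u)+(\mu^2v-v'',u)\Big)dx.
\]
Here $\|v\|+\|\mu^2v-v''\|\le C\|k\|$. The first term contributes at most $C\|k\|\|u\|_\cE$, because $\omega(x)^2\le Cx$ and $\int_0^\infty x\|\mu e^{-x\mu}k\|^2dx=\|k\|^2/4$.
\end{proof}

\begin{lemma}\label{l2.4}
The operator $p(z)$ is bounded in $\cH$. For $h,k\in\cV$ the function $(k,g(z,x)h)$ is differentiable at $x=0$, with derivative $(k,g'(z)h)$, where
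\begin{equation}\label{gp}
g'(z)=I-p(z)-p(\bar z)^*.
\end{equation}
The same is true for $H_R$. Moreover, $g_R$, $p_R$, $g_R'$ are analytic and $O(|\kappa|^4)$ for $\Re\kappa\ge\kappa_0$.
\end{lemma}

\begin{proof}
For $u=G(z,\cdot,0)h$ one has $u'(0-)-u'(0+)=h$, while Lemma~\ref{l2.3} bounds $u'(0-)+u'(0+)$ in $\cH$. This proves that $p(z)$ is bounded. Together with \eqref{res} it gives the last assertion.

Now put $u_x=G(\bar z,\cdot,x)k$. Then
\[
(k,(g(z,x)-g(z,0))h)=(k,u(x)-u(0))+(u_x(x)-u_x(0),h).
\]
The function $u_x'-1_{(-\infty,x)}k$ has derivative $(Q-\bar z)u_x$, so it converges locally uniformly in $\cV^*$ as $x\to0$. After division by $x$, the two terms therefore tend to $-(k,p(z)h)$ and $((I-p(\bar z))k,h)$ as $x\downarrow0$. As $x\uparrow0$ they tend to $(k,(I-p(z))h)$ and $-(p(\bar z)k,h)$.
\end{proof}

Thus $g'(z)=g'(z,0)$ is a bounded operator, and it is the usual derivative if $\dim\cH<\infty$.

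\begin{lemma}\label{l2.5}
Let $0<b<R$ and $\varepsilon>0$. As $|z|\to\infty$ with $\varepsilon\le|\arg(z)|\le\pi-\varepsilon$,
\[
\|g(z)-g_R(z)\|+\|g'(z)-g_R'(z)\|=O(e^{-2b\Re\kappa}).
\]
\end{lemma}

\begin{proof}
Choose $b<b_2<b_1<R$. In \eqref{param} take $y=0$, $\|h\|=1$, and $\chi=1$ on $[-b_1,b_1]$. Lemma~\ref{l2.2} with $\phi=\theta\Re(\kappa)|x|$ gives $\|r\|\le C|\kappa|e^{-\theta b_1\Re\kappa}$, and $w=(H-z)^{-1}r$ obeys the same bound in $L^2$. Let $\chi_1\in C_0^\infty((-b_1,b_1))$ equal $1$ on $[-b_2,b_2]$. Then $(L-z)(\chi_1w)=\chi_1''w-2(\chi_1'w)'$. Lemma~\ref{l2.2} with weight $-\phi$ yields, for $0<d<b_2$,
\[
\|w\|_{\cE((-d,d))}\le C|\kappa|^Ne^{-\theta(b_1+b_2-d)\Re\kappa}.
\]
By \eqref{sob} and Lemma~\ref{l2.3}, applied on both sides of $0$, such a bound also holds for $w(0)=(g-g_R)h$ and $w'(0)=(p_R-p)h$. Take $\theta$ close to $1$ and $d$ small, and use \eqref{gp}.
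\end{proof}

\section{Unique Continuation for the Wave Equation}\label{s3}

A \emph{wave} on $J$ is a bounded continuous function $w:\bbR\to\cE(J)$ with $w_{tt}+Lw=0$ in the sense of distributions. Let $\Gamma_\sigma$ denote convolution in $t$ with the Gaussian probability density of variance $\sigma$. It maps waves to waves, and $\Gamma_\sigma\Gamma_{\sigma'}=\Gamma_{\sigma+\sigma'}$. Also, $\Gamma_\sigma w$ extends to an entire function of $t$. If $\|w\|\le1$ everywhere and $\|w(t',x)\|\le\epsilon$ for $|t'-t|\le d$, then
\begin{equation}\label{tail}
\|\Gamma_\sigma w(t+is,x)\|\le e^{s^2/(2\sigma)}\big(\epsilon+e^{-d^2/(2\sigma)}\big).
\end{equation}

The reduction to an elliptic equation by this transform goes back to Robbiano \cite{Ro91}. Propagating exponential smallness of low frequencies, rather than vanishing, is an idea of Laurent and L\'eautaud \cite{LL19}. The point here is to let the length of each step depend on the frequency.

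The next two lemmas concern rescaled potentials on $[-1,0]$, for which $A(x)\ge I$ is weakened to $A(x)\ge0$. We call such a potential \emph{$(M,\epsilon)$-regular} if $\int_{-1}^0\|V\|dx\le1$ and
\[
|\fa_x[h]-\fa_y[h]|\le\epsilon M^{-1/2}\fa_y[h]\quad\text{whenever }|x-y|\le M^{-1/2}.
\]
Fix $\delta\in(0,1/4)$ and put
\begin{gather*}
\gamma=1+\delta/3,\quad\nu=1+2\delta/3,\quad\beta=1+\delta,\quad s_0=\delta^2/40,\quad\varphi(s,x)=(\beta x^2-\gamma s^2)/2,\\
\Omega=(-s_0,s_0)\times(-1,-\delta/4),\qquad\Omega'=[-s_0/2,s_0/2]\times[-1+\delta,-\delta/2].
\end{gather*}
All constants in these two lemmas depend on $\delta$ only.

\begin{lemma}\label{l3.1}
There are $\epsilon_0,\tau_0,C>0$ with the following property. Let $Q$ be $(M,\epsilon_0)$-regular and $\tau_0\le\tau\le M$, and let $U\in H^1(\Omega;\cH)\cap L^2(\Omega;\cV)$ solve $-U_{ss}+LU=0$. Then, for $-1+\delta\le x\le-\delta/2$,
\[
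\int_{-s_0/2}^{s_0/2}e^{2\tau\varphi}\|U(s,x)\|^2ds\le C\iint_{\Omega\setminus\Omega'}e^{2\tau\varphi}\|U\|^2.
\]
\end{lemma}

\begin{proof}
We may assume $\epsilon_0\le1/2$ and $M^{-1/2}\le\delta/4$. Let $\fb_x$, with operator $B(x)$, be the piecewise linear interpolation of $\fa_x$ with mesh $M^{-1/2}$. Then
\[
|\partial_x\fb_x|\le\epsilon_0\fb_x,\qquad|\fa_x-\fb_x|\le\epsilon_0M^{-1/2}\fb_x.
\]
In this proof $\|v\|_\tau^2=\iint_\Omega(\|\nabla v\|^2+\fb_x[v]+\tau^2\|v\|^2)$ on $E=H^1_0(\Omega;\cH)\cap L^2(\Omega;\cV)$, and $\|\cdot\|_*$ is the dual norm. Write
\begin{gather*}
P=e^{\tau\varphi}(-\Delta+B)e^{-\tau\varphi}=S+\tau K,\\
S=-\Delta+B-\tau^2|\nabla\varphi|^2,\qquad K=2\nabla\varphi\cdot\nabla+\Delta\varphi.
\end{gather*}

\emph{Step 1.} Let $v\in E$ have compact support and $Pv\in L^2$. Since $\fb_x$ is Lipschitz, difference quotients show that $\nabla v\in E$. This justifies the integrations by parts giving
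\[
2\Re(Sv,Kv)=\iint\Big(4\beta\|v_x\|^2-4\gamma\|v_s\|^2+4\tau^2(\beta^3x^2-\gamma^3s^2)\|v\|^2-2\beta x(\partial_x\fb_x)[v]\Big).
\]
Add $4\nu(v,Sv)$. The coefficients of $\|v_x\|^2$ and $\|v_s\|^2$ become $4(\beta+\nu)$ and $4(\nu-\gamma)$, and that of $\fb_x[v]$ is at least $2$. The coefficient of $4\tau^2\|v\|^2$ becomes
\[
(\beta-\nu)\beta^2x^2-(\gamma+\nu)\gamma^2s^2\ge\delta^3/48-16s_0^2>0.
\]
Hence, for some $c>0$,
\[
\|Pv\|^2\ge\|Sv\|^2-4\nu\tau\|Sv\|\|v\|+c\tau\|v\|_\tau^2\ge c\tau\|v\|_\tau^2-4\nu^2\tau^2\|v\|^2.
\]
For large $\tau$ this gives $\|v\|_\tau\le C\tau^{-1/2}\|Pv\|$.

\emph{Step 2.} Fix $\chi,\chi_1\in C_0^\infty(\Omega)$ with $\chi=1$ on $\Omega'$ and $\chi_1=1$ near $\supp\chi$. Let $v\in E$ be supported in $\supp\chi$, and let $w\in E$ solve $(-\Delta+B+\tau^2)w=Pv$. Then $\|w\|_\tau=\|Pv\|_*$, and $P(v-\chi_1w)$ lies in $L^2$ with norm at most $C\tau\|w\|_\tau$. Step 1, applied to $v-\chi_1w$, yields
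\begin{equation}\label{carl}
\|v\|_\tau\le C\tau^{1/2}\|Pv\|_*.
\end{equation}

\emph{Step 3.} For $v=e^{\tau\varphi}\chi U$ one has
\[
Pv=(B-Q)v+e^{\tau\varphi}\big(U\Delta\chi-2\nabla\cdot(U\nabla\chi)\big).
\]
The dual norm of the last term is at most $C\|e^{\tau\varphi}U\|_{L^2(\Omega\setminus\Omega')}$. As in \eqref{sob},
\begin{equation}\label{sob2}
\sup_x\int\|v(s,x)\|^2ds\le\tau^{-1}\|v\|_\tau^2
\end{equation}
for every $v\in E$. Therefore $\|(B-Q)v\|_*\le(\epsilon_0M^{-1/2}+\tau^{-1})\|v\|_\tau$. Since $\tau\le M$, this term is absorbed in \eqref{carl} if $\epsilon_0$ is small and $\tau_0$ is large. Now use \eqref{sob2} once more.
\end{proof}

The following lemma advances smallness by the distance $1-2\delta$ at a cost of $1+\delta$ in time.

\begin{lemma}\label{l3.2}
There are $\rho\in(0,1)$ and $\sigma>0$ with the following property. Let $M\ge1/\rho$, let $Q$ be $(M,\rho)$-regular, and let $w$ be a wave on $(-1,0)$ with $\|w\|\le1$ and
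\[
\|w(t,x)\|\le e^{-M}\quad\text{for }|t|\le1+\delta,\ x\le-1+\delta.
\]
Then $\|\Gamma_{\sigma/M}w(0,x)\|\le e^{-\rho M}$ for $-1\le x\le-\delta$.
\end{lemma}

\begin{proof}
Put
\[
Z_c=\{(t,x)\mid-1\le x\le0,\ t^2\le\beta x^2-c\},\qquad Z=\{(t,x)\mid t^2\le\beta,\ x\le-1+\delta\}.
\]
Call $c$ \emph{good} if, for some $\rho$ and $\sigma$, the hypotheses imply $\|\Gamma_{\sigma/M}w\|\le e^{-\rho M}$ on $Z_c$. This property persists when $\rho$ is decreased. Since $\beta^{1/2}<1+\delta$, \eqref{tail} shows that the same bound holds on $Z$ for any fixed $\sigma$ and all small $\rho$. In particular, $c=\beta$ is good. It suffices to find $\eta_2=\eta_2(\delta)>0$ such that $c-\eta_2$ is good whenever $c\in[\delta^2,\beta]$ is good. Indeed, finitely many steps then give a good $c\le\delta^2$, which is the assertion.

Let $c\in[\delta^2,\beta]$ be good, with $\rho\le\epsilon_0$ so small that the bound holds on $Z_c\cup Z$. Put $\tau=\rho M$, which we may assume large, and
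\[
U(\zeta,x)=\Gamma_{1/\tau}\Gamma_{\sigma/M}w(\zeta,x),\qquad\zeta=t+is,\qquad d=d(x)=(\beta x^2-c)_+^{1/2}.
\]
Since $d^2\le\beta\le2$, \eqref{tail} gives
\begin{equation}\label{apr}
\|U(t+is,x)\|\le2\exp\Big(\frac\tau2\big[s^2-(d-|t|)_+^2\big]\Big).
\end{equation}
For $x\le-1+\delta$ one may replace $d$ by $\beta^{1/2}$ here.

\emph{A gain on the imaginary axis.} The function $U(is,x)$ and its $s$-derivative solve the equation of Lemma~\ref{l3.1}. By Cauchy's estimate on discs of radius $1/\tau$, the derivative satisfies \eqref{apr} at $t=0$, $|s|\le s_0$, with an extra factor $C\tau$. Put $\eta=(\gamma-1)s_0^2/4$, so that $\eta\le\delta^2/2$. On $\Omega\setminus\Omega'$ we have
\[
e^{2\tau\varphi}\|U(is,x)\|^2\le4e^{\tau(c-\eta)}.
\]
For $|s|\ge s_0/2$ this follows from $\beta x^2-d^2\le c$. For $x\ge-\delta/2$ it follows from $\beta x^2\le\delta^2/2$, and for $x\le-1+\delta$ from the improved form of \eqref{apr}. Lemma~\ref{l3.1} and Sobolev's inequality in $s$ now give
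\[
\|U(is,x)\|\le C\tau^{1/2}\exp\Big(\frac\tau2\big[\gamma s^2-\beta x^2+c-\eta\big]\Big),\qquad(s,x)\in\Omega'.
\]

Fix $x\in[-1,0]$ with $\beta x^2\ge c-\eta/4$. Then $x<-\delta/2$ and $d^2\le\beta x^2-c+\eta/4$. For large $\tau$ the subharmonic function $\Phi(\zeta)=\tau^{-1}\log(\|U(\zeta,x)\|/2)$ therefore satisfies
\begin{equation}\label{gain}
\Phi(is)\le(s^2-d^2)/2-\eta/8,\qquad|s|\le s_1:=s_0/4.
\end{equation}
(For $x\le-1+\delta$ this is immediate from the improved form of \eqref{apr}, as $d^2\le\beta-\eta$.)

\emph{Transfer to the real axis.} We use a Hopf-type argument familiar from analytic microlocal analysis (cf.\ \cite{Sj82}). Let $0<\epsilon<1$, and consider $\Psi=\Phi+\Re(\zeta-d)^2/2$ on the rectangle $0\le t\le d+\epsilon$, $|s|\le s_1$. By \eqref{apr}, $\Psi\le\epsilon^2/2$ there. By \eqref{gain}, $\Psi\le-\eta/8$ on the left side. With $k=\pi/(2s_1)$, the maximum principle gives
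\[
\Psi(t+is)\le\frac{\epsilon^2}2-\frac\eta8\cos(ks)\frac{\sinh(k(d+\epsilon-t))}{\sinh(k(d+\epsilon))}.
\]
Thus $\Phi(t)\le\epsilon^2/2-\eta k\epsilon/(16\sinh(3k))$ for $0\le t\le d+\epsilon/2$, and the same holds with $t$ replaced by $-t$. Fixing a small $\epsilon$, we obtain $\eta_1=\eta_1(\delta)>0$ such that
\[
\|U(t,x)\|\le2e^{-\eta_1\tau},\qquad|t|\le d(x)+\eta_1.
\]
The points $(t,x)$ so obtained cover $Z_{c-\eta_2}$, where $\eta_2=\min(\eta_1^2,\eta/4)$. Since $U=\Gamma_{(\sigma+1/\rho)/M}w$ for real $t$, the number $c-\eta_2$ is good.
\end{proof}

\begin{theorem}\label{t3.3}
Assume Hypothesis~\ref{h2.1} and \eqref{osg}, and let $0<b<R$. If a wave $w$ on $(-R,R)$ vanishes for $|t|<b$, $x<0$, then $w(0,x)=0$ for $x<b$.
\end{theorem}

\begin{proof}
Normalize $\|w\|\le1$ and absorb the constant $C_{[-R,R]}$ into $\omega$. Fix $0<x_1<T<b$. Choose $\delta$ and $r_*\le1$ so small that
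\[
\frac{1+\delta}{1-2\delta}(x_1+r_*)\le T,\qquad r_*<R-b,\qquad r_*\int_{-R}^R\|V\|dx\le1.
\]
Take $\rho,\sigma$ from Lemma~\ref{l3.2}. Decrease $\rho$ so that also $e^{-M}+e^{-M/(2\sigma)}\le e^{-\rho M}$ for $M\ge1/\rho$.

Let $M\ge1/\rho$, $0\le y\le b$, and $0<r\le r_*$, and suppose that
\begin{equation}\label{step}
\omega(rM^{-1/2})\le\rho M^{-1/2}.
\end{equation}
Under the substitution $x=y+r(X+1-\delta)$, $t=t_0+rt'$, the potential becomes $r^2Q$, which is $(M,\rho)$-regular on $-1\le X\le0$. Apply Lemma~\ref{l3.2} for each $t_0$, and apply \eqref{tail} for $x\le y$. This proves the following implication for every wave $v$ with $\|v\|\le1$. If $\|v\|\le e^{-M}$ for $|t|\le T'$, $x\le y$, then
\begin{equation}\label{impl}
\|\Gamma_{\sigma r^2/M}v\|\le e^{-\rho M}\quad\text{for }|t|\le T'-(1+\delta)r,\ x\le y+(1-2\delta)r.
\end{equation}

For large $k$ put $M_k=\rho^{-k}$, define $h_k$ by $\omega(h_k)=\rho^{1+k/2}$, and let $r_k=\min(r_*,\rho^{-k/2}h_k)$. Then $(M_k,r_k)$ satisfies \eqref{step}. Since
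\[
\int_{h_{k+1}}^{h_k}\frac{dt}{\omega(t)}\le\rho^{-3/2}\rho^{-k/2}h_k,
\]
condition \eqref{osg} gives $\sum_kr_k=\infty$. Given a large $K$, let $K'$ be minimal with $(1-2\delta)\sum_{k=K}^{K'}r_k\ge x_1$. Starting from $v=w$, $y=0$, $T'=T$, apply \eqref{impl} for $k=K',K'-1,\dots,K$. The total loss of time is at most $T$. Hence
\[
\|\Gamma_{\sigma_K}w(0,x)\|\le e^{-M_{K-1}}\quad\text{for }x\le x_1,\qquad\sigma_K=\sigma\sum_{k=K}^{K'}r_k^2\rho^k\le\frac{\sigma\rho^K}{1-\rho}.
\]
Letting $K\to\infty$ gives $w(0,x)=0$ for $x\le x_1$.
\end{proof}

\section{Uniqueness Results for Schr\"odinger Operators}\label{s4}

We recall two standard facts. First, if $F$ is bounded and analytic for $\Re\kappa\ge0$ and is $O(e^{-b\kappa})$ on the positive axis, then $|F(\kappa)|\le\|F\|_\infty e^{-b\Re\kappa}$ by the Phragm\'en--Lindel\"of principle. Second, if $f$ is bounded and continuous on $[0,\infty)$, then (cf.\ \cite{Si99})
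\begin{equation}\label{lap}
\int_0^\infty e^{-\kappa t}f(t)dt\underset{\kappa\to+\infty}{=}O(e^{-b\kappa})\quad\text{implies}\quad f=0\text{ on }[0,b].
\end{equation}
The next lemma is a variant of the bounded moment theorem \cite{MR53}. We include a proof.

\begin{lemma}\label{l4.1}
Let $|\arg\kappa_n|\le\alpha<\pi/2$, and suppose $r_n=\Re\kappa_n$ satisfies $r_{n+1}-r_n\ge d>0$ and $\sum1/r_n=\infty$. If $F$ is bounded and analytic for $\Re\kappa\ge\kappa_0$ and $F(\kappa_n)=O(e^{-br_n})$, then $|F(\kappa)|\le\|F\|_\infty e^{-b(\Re\kappa-\kappa_0)}$.
\end{lemma}

\begin{proof}
After a translation we may assume $\kappa_0=0$. Let $b_0\in[0,b]$ be the largest exponent for which the conclusion holds, and suppose $\epsilon=b-b_0>0$. Replacing $F$ by $e^{b_0\kappa}F$, we have $F(\kappa_n)=O(e^{-\epsilon r_n})$. A contradiction follows once we show that $F$ decays exponentially on the positive axis.

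Given $\sigma>0$, choose for each large $N$ a finite set $I_N$ of indices $n\ge N$ with $\sigma\le\sum_{I_N}1/r_n\le2\sigma$. Put $\Theta_N(\kappa)=\prod_{I_N}(\kappa-\kappa_n)/(\kappa+\bar\kappa_n)$. For $n\in I_N$ and $0<\lambda<1$,
\[
-\log|2r_n\Theta_N'(\kappa_n)|\le\sum_{m\in I_N\setminus\{n\}}\log\frac{r_n+r_m}{|r_n-r_m|}\le\frac{2\lambda r_n}d\log\frac{3e}\lambda+\frac{8\sigma r_n}\lambda.
\]
The two terms on the right account for $|r_m-r_n|\le\lambda r_n$ and $|r_m-r_n|>\lambda r_n$, respectively. Fix $\lambda$, and then $\sigma$, so that the right-hand side is at most $\epsilon r_n/2$.

For fixed real $\kappa\ge1$ and large $N$, integrate $F(\zeta)/((\zeta+1)(\zeta-\kappa)\Theta_N(\zeta))$ along the imaginary axis. The residue theorem gives
\[
|F(\kappa)|\le(\kappa+1)|\Theta_N(\kappa)|\Big(\|F\|_\infty+C\sum_{n\ge N}e^{-\epsilon r_n/2}\Big).
\]
Since $|\Theta_N(\kappa)|^2=\prod_{I_N}(1-4\kappa r_n|\kappa+\bar\kappa_n|^{-2})$, letting $N\to\infty$ yields
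\[
|F(\kappa)|\le(\kappa+1)\|F\|_\infty e^{-2\sigma\kappa\cos^2\alpha}.\qedhere
\]
\end{proof}

Let $\cD=\{u\in\cE((0,R))\mid u(R)=0\}$, and let $H_+$ be the operator of the form $\fh$ on $\cD$. For large real $\kappa$, define the bounded self-adjoint Weyl operator $\Lambda(\kappa)$ in $\cH$ by
\[
\Lambda(\kappa)h=\big((H_++\kappa^2)^{-1}\delta_0h\big)(0).
\]
The local Borg--Marchenko theorem takes the following form.

\begin{theorem}\label{t4.2}
Suppose $Q_1,Q_2$ satisfy Hypothesis~\ref{h2.1} and \eqref{osg}, and let $0<a<R$. If $\|\Lambda_1(\kappa)-\Lambda_2(\kappa)\|=O(e^{-2b\kappa})$ as $\kappa\to+\infty$ for every $b<a$, then $\cV_1=\cV_2$ and $Q_1=Q_2$ a.e.\ on $(0,a)$.
\end{theorem}

\begin{proof}
Adding the same positive constant to $V_1$ and $V_2$ preserves the hypothesis, so we may assume $H_{j,+}\ge I$ and $H_{j,R}\ge I$. We drop the index $j$ in statements about a single operator.

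\emph{Step 1.} For even $f\in C_0^\infty(\bbR)$ and $h\in\cH$, put
\[
U(f,h)=\hat f(H_+^{1/2})\delta_0h\in\cD,\qquad\hat f(\xi)=\int_\bbR f(t)\cos(t\xi)dt.
\]
For $0<b\le a$ let $\cS_b$ be the span of the $U(f,h)$ with $\supp f\subset(-b,b)$, and let $\cD_b=\{v\in\cD\mid v=0\text{ on }[b,R]\}$. The function $c(t)h=H_+^{-1}(I-\cos(tH_+^{1/2}))\delta_0h$ is even, bounded, and continuous with values in $\cD$. It satisfies
\[
\int_0^\infty e^{-\kappa t}c(t)h\,dt=\kappa^{-1}(H_++\kappa^2)^{-1}\delta_0h,\qquad U(f,h)=\int_\bbR f''(t)c(t)h\,dt.
\]
Lemma~\ref{l2.2} with $\phi=\theta\kappa x$ and \eqref{lap} show that $(c(t)h)(x)=0$ for $|t|\le x$. Hence $\cS_b\subset\cD_b$.

By the hypothesis and \eqref{lap}, $(c_1(t)h)(0)=(c_2(t)h)(0)$ for $|t|\le2a$. Hence $U_1(f,h)(0)=U_2(f,h)(0)$ if $\supp f\subset(-2a,2a)$. The spectral theorem gives
\begin{align*}
(U(f,k),U(f_1,h))_{L^2}&=(k,U(\bar f*f_1,h)(0)),\\
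\fh[U(f,k),U(f_1,h)]&=-(k,U((\bar f*f_1)'',h)(0)).
\end{align*}
Thus $WU_1(f,h)=U_2(f,h)$ defines a linear map from $\cS_{1,a}$ onto $\cS_{2,a}$. It preserves the $L^2$ scalar product, the form, and the value at $x=0$.

\emph{Step 2.} We claim that $\cS_b$ is dense in $\cD_b$ in the form norm. Let $\psi\in\cD^*$ annihilate $\cS_b$, and let $f_\epsilon$ be a real even mollifier supported in $(-\epsilon,\epsilon)$. Put
\[
\psi_\epsilon=\hat f_\epsilon(H_+^{1/2})\psi,\qquad u(t)=\cos(tH_+^{1/2})\psi_\epsilon.
\]
With $f=(f_\epsilon(\cdot-t)+f_\epsilon(\cdot+t))/2$, one has $(h,u(t,0))=(U(f,h),\psi)=0$ for $|t|<b-\epsilon$. For such $t$, the extension $\tilde u(t)$ of $u(t)$ by zero to $(-R,R)$ lies in $\cE_0((-R,R))$. Testing against this space shows that $\tilde u(t)\in\dom(H_R)$ and $\tilde u_{tt}+H_R\tilde u=0$. So $\tilde u$ agrees for $|t|<b-\epsilon$ with the wave $\cos(tH_R^{1/2})\tilde u(0)$.

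By Theorem~\ref{t3.3}, $\psi_\epsilon=0$ on $(0,b-\epsilon)$. Since $\psi_\epsilon\to\psi$ in $\cD^*$, the functional $\psi$ annihilates every $v\in\cD$ supported in $[0,b)$. These $v$ are dense in $\cD_b$, which proves the claim.

\emph{Step 3.} By Step 2, $W$ extends to a unitary operator in $L^2((0,a);\cH)$. It maps $\cD_{1,a}$ onto $\cD_{2,a}$ and preserves forms and values at $0$. It also maps each $L^2((0,b);\cH)$ onto itself, so it commutes with multiplication by bounded scalar functions. For $u,v\in\cD_a$,
\[
\fh[xu,v]-\fh[u,xv]=2(u,v')_{L^2}+(u(0),v(0)).
\]
Consequently $(Wu,(Wv)')=(u,v')=(Wu,Wv')$ for $u,v\in\cD_{1,a}$, that is, $(Wv)'=Wv'$.

Take $v=\chi h$, where $h\in\cV_1$ and $\chi$ is smooth, supported in $[0,a)$, and equal to $1$ on $[0,b]$. Then $(Wv)'=0$ on $(0,b)$ and $(Wv)(0)=h$. Therefore $W(1_{(0,b)}h)=1_{(0,b)}h$. These functions form a total set, so $W=I$.

It follows that $\cD_{1,a}=\cD_{2,a}$ and that the two forms agree on this space. Hence $\cV_1=\cV_2$, with equivalent norms, and
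\[
\int_0^a\chi(x)\big(\fq_{1,x}[h]-\fq_{2,x}[h]\big)dx=0,\qquad\chi\in C_0^\infty((0,a)),\ h\in\cV_1.
\]
Since $\cV_1$ is separable, $\fq_{1,x}=\fq_{2,x}$ for a.e.\ $x\in(0,a)$.
\end{proof}

Next we pass from $g,g'$ to the Weyl operator.

\begin{lemma}\label{l4.3}
Suppose $Q_1,Q_2$ satisfy Hypothesis~\ref{h2.1}, and let $b>0$. If
\[
\|g_{1,R}(-\kappa^2)-g_{2,R}(-\kappa^2)\|+\|g_{1,R}'(-\kappa^2)-g_{2,R}'(-\kappa^2)\|=O(e^{-2b\kappa})
\]
as $\kappa\to+\infty$, then $\|\Lambda_1(\kappa)-\Lambda_2(\kappa)\|=O(\kappa^Ne^{-2b\kappa})$ for some $N$.
\end{lemma}

\begin{proof}
We omit $R$ and the argument $-\kappa^2$. Call an operator \emph{small} if its norm is $O(\kappa^Ne^{-2b\kappa})$ for some $N$. For large $\kappa$ we have $0\le g_j\le I$ by \eqref{sob}. By \eqref{green}, $g_j=\Lambda_jp_j$, and hence $g_jp_j=p_j^*g_j$.

Put $X=p_1-p_2$, so that $\|X\|=O(\kappa^4)$. By \eqref{gp}, $X+X^*$ is small. So is
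\[
g_1X-X^*g_1=p_2^*(g_1-g_2)-(g_1-g_2)p_2.
\]
Therefore $Y=g_1X+Xg_1$ is small. For $T\ge1$,
\[
X=e^{-Tg_1}Xe^{-Tg_1}+\int_0^Te^{-sg_1}Ye^{-sg_1}ds.
\]
As $\|g_1e^{-sg_1}\|\le\min(1,1/s)$, we obtain $\|g_1X\|\le\|X\|/T+(1+\log T)\|Y\|$. The choice $T=e^{2b\kappa}$ shows that $g_1X$ is small. Hence so is
\[
p_1^*(\Lambda_1-\Lambda_2)p_2=g_1p_2-p_1^*g_2=p_1^*(g_1-g_2)-g_1X.
\]

It remains to show that for each $k\in\cH$ the equation $p_jh=k$ has a solution with $\|h\|\le C\kappa^N\|k\|$. Let $u_+=(H_++\kappa^2)^{-1}\delta_0k$, so that $u_+'(0+)=-k$. By Lemma~\ref{l2.3}, $u_+(0)\in\cV$ and $\|\mu u_+(0)\|\le C\kappa^2\|k\|$. We can thus solve $Lu_-=-\kappa^2u_-$ on $(-R,0)$ with $u_-(-R)=0$, $u_-(0)=u_+(0)$, and $\|u_-\|_\cE\le C\kappa^4\|k\|$. By Lemma~\ref{l2.3} again, $h=u_-'(0-)+k$ belongs to $\cH$ and $\|h\|\le C\kappa^6\|k\|$. The functions $u_\pm$ join to form $G_R(-\kappa^2,\cdot,0)h$, so $p_jh=k$.
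\end{proof}

We can now prove the principal result.

\begin{theorem}\label{t4.4}
Let $H_1,H_2$ be Schr\"odinger operators whose potentials satisfy Hypothesis~\ref{h2.1} and \eqref{osg}. Let $x_0\in\bbR$ and $a>0$, and let $\{z_n\}$ be a separated sequence satisfying \eqref{muntz}. Then the following are equivalent.\\
$(i)$ $Q_1(x)=Q_2(x)$ for a.e.\ $x\in[x_0-a,x_0+a]$.\\
$(ii)$ For all $b<a$ and $\varepsilon>0$, \eqref{close} holds as $|z|\to\infty$ with $\varepsilon\le\arg(z)\le\pi-\varepsilon$.\\
$(iii)$ For all $b<a$, \eqref{close} holds along $z=z_n$.
\end{theorem}

\begin{proof}
Let $x_0=0$. Under $(i)$ the operators $H_{1,R}$ and $H_{2,R}$ coincide for $R=a$, so $(ii)$ follows from Lemma~\ref{l2.5}. Clearly $(ii)$ implies $(iii)$.

Assume $(iii)$, and put $R=a+1$ and $\kappa_n=-iz_n^{1/2}$. By Lemma~\ref{l2.5}, $(iii)$ also holds for $g_{j,R}$ and $g_{j,R}'$. For unit vectors $h,k$, apply Lemma~\ref{l4.1} to
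\[
\kappa^{-4}\big(k,(g_{1,R}-g_{2,R})(-\kappa^2)h\big)\quad\text{and}\quad\kappa^{-4}\big(k,(g_{1,R}'-g_{2,R}')(-\kappa^2)h\big).
\]
By Lemma~\ref{l2.4} these functions are analytic for $\Re\kappa\ge\kappa_0$ and bounded uniformly in $h,k$. We obtain the hypothesis of Lemma~\ref{l4.3} for every $b<a$. Theorem~\ref{t4.2} then gives $Q_1=Q_2$ a.e.\ on $(0,a)$. The reflection $x\mapsto-x$ only changes the sign of $g'$, so the same holds on $(-a,0)$.
\end{proof}

Since $a$ is arbitrary, the global theorem follows.

\begin{corollary}\label{c4.5}
Assume Hypothesis~\ref{h2.1} and \eqref{osg}. The values of $g(z,x_0)$ and $g'(z,x_0)$ on any separated sequence satisfying \eqref{muntz} determine $\cV$, and determine $Q(x)$ for a.e.\ $x\in\bbR$.
\end{corollary}

\begin{remark}
Let $D\subset\bbR^d$ be open, and consider
\[
H=-\partial_x^2-\nabla_y\cdot\mathbf a(x,y)\nabla_y+q(x,y)
\]
on $\bbR\times D$ with Dirichlet conditions. Suppose $\mathbf a$ is real symmetric, bounded, uniformly positive, and has an Osgood modulus in $x$, uniformly in $y$. Suppose $q$ is real with $\|q(x,\cdot)\|_\infty\in L^1_\loc(\bbR)$. Theorem~\ref{t4.4} applies with $\cH=L^2(D)$ and $\cV=H^1_0(D)$. Testing $\fq_x$ on $e^{i\xi\cdot y}\chi(y)$ shows that the data on the cross-section $x=x_0$ determine both $\mathbf a$ and $q$. Only measurability in $y$ is needed.
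\end{remark}

\section{Necessity of the Osgood and M\"untz Conditions}\label{s5}

The first example combines a construction in the spirit of \cite{Pl63}, \cite{Ma98} with the double commutation method \cite{GT96}.

\begin{theorem}\label{t5.1}
Suppose $\int_0^1dt/\omega(t)<\infty$. Then there are $X>0$ and semibounded Schr\"odinger operators $H_1,H_2$, with potentials in $\cH=\ell^2$ satisfying Hypothesis~\ref{h2.1}, such that $Q_1\ne Q_2$ on a set of positive measure and
\[
G_1(z,x,y)=G_2(z,x,y),\qquad|x|,|y|>X,\ z\in\bbC\setminus\bbR.
\]
In particular, the data $g,g'$ coincide at every $x_0>X$.
\end{theorem}

\begin{proof}
\emph{A compactly supported solution.} Let $j_0$ be large and $N_j=\lceil1/\omega(2^{-j})\rceil$ for $j\ge j_0$. Starting at $x_1=1$, lay out consecutive intervals $I_n=[x_n,x_{n+1}]$ in generations $j=j_0,j_0+1,\dots$, where generation $j$ consists of $N_j$ intervals of length $\ell=2^{-j}$. By hypothesis $X=\lim x_n<\infty$.

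Put $k_1=4^{j_0}$, and $k_{n+1}=4^{1/N_j}k_n$ if $I_n$ belongs to generation $j$. Then $4^j\le k_n\le4^{j+1}$ and, since $\omega$ is concave,
\begin{equation}\label{kn}
k_{n+1}-k_n\le3k_n\omega(\ell),\qquad(k_n\ell)^{-1}\le\ell\le C\omega(\ell).
\end{equation}
Let $A_0e_n=k_n^2e_n$ in the standard basis of $\ell^2$. Fix a smooth $\xi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put $\xi_n(x)=\xi((x-x_n)/\ell)$. On $I_n$ define
\[
\eta=\cos(\pi\xi_n/2)e_n+\sin(\pi\xi_n/2)e_{n+1},\qquad\phi'=k_n+(k_{n+1}-k_n)\xi_n,\qquad u=e^{-\phi}\eta,
\]
with $\phi$ continuous and $\phi(1)=0$. The real vector
\[
f=e^\phi(u''-A_0u)=(\phi'^2-\phi''-A_0)\eta-2\phi'\eta'+\eta''
\]
vanishes near the endpoints of $I_n$. By \eqref{kn}, $\|f\|+\ell\|f'\|\le Ck_n^2\omega(\ell)$. The self-adjoint operator
\[
B=f(\eta,\cdot)+\eta(f,\cdot)-(\eta,f)\,\eta(\eta,\cdot)
\]
acts in the span of $e_n,e_{n+1}$ and satisfies $B\eta=f$. For $\widetilde B=A_0^{-1/2}BA_0^{-1/2}$ we get $\|\widetilde B\|+\ell\|\widetilde B'\|\le C\omega(\ell)$ on $I_n$, with $C$ independent of $j_0$.

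Put $B=0$ on $[0,1]\cup[X,\infty)$ and extend it evenly. Since $\omega$ is concave and $\widetilde B(x_n)=0$, we have $\|\widetilde B(x)-\widetilde B(y)\|\le C\omega(|x-y|)$ on $\bbR$. Also $\|\widetilde B\|\le1/2$ for large $j_0$. Thus $A=A_0+B$ satisfies Hypothesis~\ref{h2.1}\,$(i)$.

Extend $u$ evenly, and by zero for $|x|\ge X$. On $[-1,1]$ put $u=ce_1$, where $c$ is smooth, positive, even, and equal to $e^{-k_1(|x|-1)}$ near $\pm1$. Let $V_1=(c''/c-k_1^2)I$ on $[-1,1]$ and $V_1=0$ elsewhere, and set $Q_1=A+V_1$. On generation $j>j_0$ one has $\phi\ge2^{j-1}$. Hence $u\in C^2(\bbR;\cV)$, and $u''=Q_1u$ on $\bbR$.

\emph{Double commutation.} Put
\[
v(x)=\Big(1+\int_{-X}^x\|u\|^2\Big)^{-1}u(x),\qquad\Pi=v(u,\cdot),\qquad Q_2=Q_1-2\Pi'.
\]
The function $\Pi'$ is continuous, self-adjoint, supported in $[-X,X]$, and not identically zero. Differentiation gives $v''=Q_2v$. Let $H_j$ be the operator of the form $\fh_j$ on $H^1(\bbR;\cH)\cap L^2(\bbR;\cV)$.

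For $|y|>X$ put $\psi=G_1(z,\cdot,y)h$ and $F(x)=\int_{-X}^x(u,\psi)$. The equations for $u$ and $\psi$ give $zF=(u',\psi)-(u,\psi')$ on $[-X,X]$. Using this and $\Pi'\psi=v'(u,\psi)+v(u',\psi)$, one finds
\[
(L_2-z)(\psi-vF)=(L_1-z)\psi=\delta_yh.
\]
Therefore $G_2(z,\cdot,y)h=\psi-vF$, which equals $\psi$ outside $[-X,X]$.
\end{proof}

For the second example we quote two results on Simon's amplitude. Let $q\in L^1((0,\infty))$ be real with compact support. By \cite{Si99}, its Dirichlet Weyl function is given for large $\Re\kappa$ by
\[
m(-\kappa^2)=-\kappa-\int_0^\infty\cA(\alpha)e^{-2\alpha\kappa}d\alpha,\qquad|\cA(\alpha)-q(\alpha)|\le\|q\|_1^2e^{\alpha\|q\|_1},
\]
and $\cA|_{(0,a)}$ depends only on $q|_{(0,a)}$. By Remling \cite{Re03}, a real $\cA\in L^1((0,a))$ arises from some $q\in L^1((0,a))$ if and only if $I+\mathcal K>0$ in $L^2((0,a))$. Here $\mathcal K$ has kernel $\int_{(x+t)/2}^{|x-t|/2}\cA(\alpha)d\alpha$. In particular, every real $\cA$ of sufficiently small $L^1$ norm arises in this way.

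\begin{theorem}\label{t5.2}
Let $\{z_n\}$ be separated with $\sum|z_n|^{-1/2}<\infty$, and let $a>0$. There is a nonzero real $Q_1\in L^1(\bbR)$, supported in $[-a,a]$, such that $Q_1$ and $Q_2=0$ satisfy \eqref{close} along $z=z_n$ with $x_0=0$ and $b=a$.
\end{theorem}

\begin{proof}
The points $\kappa_n=-iz_n^{1/2}$ and $\bar\kappa_n$ are the zeros of a Blaschke product $\Theta$ in $\Re\kappa>0$ which is real on the real axis. Write
\[
\Theta(\kappa)(1+\kappa)^{-2}=\int_0^\infty\cA_0(\alpha)e^{-2\alpha\kappa}d\alpha,
\]
with $\cA_0$ real and bounded. Since $\Theta$ has no singular inner factor, $\cA_0$ does not vanish identically on $(0,a)$. For small $\epsilon>0$, the function $\epsilon\cA_0$ is therefore the amplitude on $(0,a)$ of a nonzero $q\in L^1((0,a))$. Extend $q$ by zero and put $Q_1(x)=q(|x|)$. Then
\[
m(z_n)=-\kappa_n+O(e^{-2a\Re\kappa_n}).
\]
As $Q_1$ is even, $g_1(z,0)=-1/(2m(z))$ and $g_1'(z,0)=0$. On the other hand, $g_2(z,0)=1/(2\kappa)$ and $g_2'(z,0)=0$.
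\end{proof}

\end{document}
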